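\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmax}{\rho_{\max}}

\begin{document}
\title{Sharp Limits to Information Aggregation under Machine Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\citet{EPZ} show that when traders form beliefs with Chow-Liu trees, the price stays some unspecified distance from informational efficiency. We find that distance, and the algorithms for which it is positive. The correlation between price and value never exceeds the larger of the best single signal's correlation and the \emph{square} of the fully revealing correlation. This is the exact small-noise limit for conditionally independent signals, while for general signals the exact supremum is NP-hard to compute. For trees of each higher order, a graphical condition decides, for almost every information structure, whether efficiency is impossible. It can be impossible at every order, but with conditionally independent signals order two restores it at the Bayesian rate.
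\end{abstract}

\maketitle

\section{Introduction}

A price reflects private information only if somebody trades on that information. A trader who fits a sparse statistical model may stop doing so once the price becomes a good predictor. \citet[henceforth EPZ]{EPZ} formalize this in the market of \citet{Hellwig}, with traders who replace Bayes' rule by a \citet{ChowLiu} tree (CLT). Their main result, Theorem 2, says that with at least two types of trader there is a $\delta>0$ such that
\begin{equation}\label{eq:gap}
\rho(p,v)^2<(\rho^*)^2-\delta\quad\text{in every equilibrium, for every }\sigma_u>0 .
\end{equation}
Here $p$ is the price, $v$ the asset's value, $\sigma_u$ the level of supply noise, and $\rho^*$ the correlation of a fully revealing price with $v$. The proof is by compactness and gives no value for $\delta$. It also covers only trees of order one, in which each variable has at most one parent, and EPZ leave richer models open. This paper asks how large $\delta$ is and for which orders it exists.

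Sections \ref{sec:trees} and \ref{sec:model} set out the model, allowing trees of any order $K$. Section \ref{sec:analysis} first takes $K=1$. For every information structure, every equilibrium satisfies
\[
\rho(p,v)\le\max\{\rmax,(\rho^*)^2\},
\]
where $\rmax$ is the correlation of the best single signal with $v$. Unless one signal alone carries at least half of the market's precision, the price therefore loses more than half of it. A refinement of the bound is the exact supremum whenever each trader's signals are weakly dependent, which includes Hellwig's case of one signal per trader. No efficiently computable formula is exact for all covariance matrices unless $\mathrm{P}=\mathrm{NP}$.

We then take $K\ge2$. For almost every information structure, \eqref{eq:gap} holds if and only if some type's best tree, fitted to the fully revealing price, fails to link the price to every other variable. Otherwise there are equilibria whose distance from efficiency is of order exactly $\sigma_u^{2/3}$.

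Section \ref{sec:examples} shows that both alternatives occur. With conditionally independent signals, every equilibrium converges to the bound above when $K=1$, and every equilibrium becomes efficient when $K\ge2$, however many signals each trader has. With correlated signals, the impossibility extends to order $K$ on an open set of economies exactly when traders have more than $K$ signals.

The closest work is EPZ. We take from them the model, the reduction of market clearing to trading intensities, and the observation that an informative price displaces the edges between signals and the value. Their Theorem 3 solves for a symmetric equilibrium with identical traders and one signal each, and the two terms of our maximum appear in that solution. The new points for $K=1$ are the bound for all equilibria of all economies and the extent to which it is exact.

Two other strands are related. The first studies misspecified models \citep{Spiegler,EspondaPouzo}. Like \citet{ESW}, we rely on the fact that dependence trees preserve certain marginal distributions. Our efficiency proofs add up expected trading profits, as in the no-trade arguments of \citet{MilgromStokey} and \citet{Tirole}. The second strand is computational. \citet{Srebro} studies best-fitting trees of higher order and shows that finding them is NP-hard. Our hardness result concerns equilibrium selection when the trees are easy to find, and is closer in spirit to \citet{GilboaZemel}.

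\section{Chow-Liu Trees}\label{sec:trees}

A \emph{$K$-order tree} $R$ is a directed acyclic graph in which the parents $R(x)$ of each node $x$ are pairwise adjacent and number at most $K$. It turns a density $\nu$ into $\nu_R=\prod_x\nu(x\mid R(x))$. The tree is \emph{optimal} if it minimizes the Kullback-Leibler divergence $D(\nu\|\nu_R)$ among $K$-order trees. An optimal $1$-order tree is a CLT.

\subsection{Normal variables and CLT}

Let $\nu$ be a nondegenerate normal distribution, and give each edge a weight equal to the absolute correlation of its endpoints. The CLTs are the maximum-weight forests (\citealp{ChowLiu}; EPZ, Lemma 1). In particular we have the \emph{cycle rule}: an edge that is strictly the lightest in some cycle belongs to no CLT.

\subsection{Higher order trees}

Write $h$ for differential entropy under $\nu$. We use three standard facts; see \citet{Lauritzen} and \citet[Sections 2--3]{Srebro}.
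\begin{enumerate}
\item[(T1)] The undirected versions of $K$-order trees are the chordal graphs whose cliques have at most $K+1$ nodes. This class is closed under deleting a node and contracting an edge. Each such graph can be oriented with any given clique listed first, in any order, and $\nu_R$ does not depend on the orientation.
\item[(T2)] The distribution $\nu_R$ is normal and agrees with $\nu$ on each clique of $R$. It is the unique minimizer of $D(\nu\|\cdot)$ among distributions that factorize according to $R$. A normal distribution so factorizes if and only if its precision matrix vanishes at every nonadjacent pair.
\item[(T3)] $D(\nu\|\nu_R)=H_R-h(\nu)$, where $H_R=\sum_xh(x\mid R(x))$. Also, $H_R$ is the sum of the entropies of the maximal cliques, minus a sum of entropies of nonmaximal cliques (the separators).
\end{enumerate}
We identify a tree with its undirected version and write $x\sim y$ for adjacency. Optimal trees depend only on the correlation matrix. Since there are finitely many trees and $H_R$ is continuous, a tree that is not optimal remains so after a small change in that matrix.

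\section{Asset market model}\label{sec:model}

The market is that of EPZ. An asset has value $v\sim N(0,\sigma_v^2)$ and supply $u\sim N(0,\sigma_u^2)$, with $\sigma_v,\sigma_u>0$. There are $I\ge1$ types of trader, each of unit mass. Type $i$ has CARA utility with risk tolerance $r^i>0$. It observes the price and $J$ signals $s^i_j=v+\epsilon^i_j$, where $\epsilon^i\sim N(0,\Sigma^i)$ and $\Sigma^i$ is positive definite. The variables $v,u,\epsilon^1,\dots,\epsilon^I$ are independent. Let $s$ be the vector of all signals, indexed by $a=(i,j)$.

\begin{defn}
An \emph{equilibrium of order $K$} consists of a price $p$ that is affine in $(s,u)$ and, for each type $i$, a distribution $\mu^i$ over $K$-order trees on $(v,s^i,p)$, such that:
\begin{enumerate}
\item every tree in the support of $\mu^i$ is optimal for the distribution of $(v,s^i,p)$;
\item a trader with tree $R$ demands $x^i_R=r^i\,(E_R[v\mid s^i,p]-p)/\Var_R(v\mid s^i,p)$, where the moments are those of $\nu_R$;
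\item $\sum_i\sum_R\mu^i(R)\,x^i_R=u$ for all $(s,u)$.
\end{enumerate}
\end{defn}

For $K=1$ this is EPZ's CLT equilibrium. They exclude trees in which $v$ is isolated, but such trees are never optimal. For $K>J$ the complete graph is allowed and traders are Bayesian.

Let $\Sigma$ be the block diagonal matrix with blocks $\Sigma^i$, and put $\sigma_a^2=\Sigma_{aa}$ and $C=\Var(s)=\Sigma+\sigma_v^2\one\one'$. The pooled precision is $T=\one'\Sigma^{-1}\one$. The fully revealing price is $f^*=E[v\mid s]=b\cdot s$, where $b=\sigma_v^2C^{-1}\one$ is a positive multiple of $\Sigma^{-1}\one$. Define
\begin{gather*}
\rho_a=\rho(s_a,v)=\sigma_v/\sqrt{C_{aa}},\qquad \rmax=\max_a\rho_a,\\
\rho_+=\max_{w\ge0,\,w\ne0}\rho(w\cdot s,v),\qquad \rho^*=\rho(f^*,v).
\end{gather*}
Then $\rmax\le\rho_+\le\rho^*<1$ and $(\rho^*)^2=\one'b=T/(T+\sigma_v^{-2})$. Throughout, $M$ denotes a positive constant that does not depend on $\sigma_u$ or on the equilibrium. Its value may change from line to line.

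\section{Analysis}\label{sec:analysis}

\subsection{Existence}

For $\gamma\in\mathbb R^{IJ}$ put $q=\gamma\cdot s-u$, and let $q$ occupy the price node. For a tree $R$ of type $i$, let $\Theta^R$ be the precision matrix of $\nu_R$. Let $g_R\in\mathbb R^J$ have entries $-\Theta^R_{v,s_a}$, so that $r^ig_R$ is the response of demand to the signals. Define $\Gamma(\gamma)=\prod_i\Gamma^i(\gamma)$, where $\Gamma^i(\gamma)$ is the convex hull of $\{r^ig_R:R\text{ optimal for }(v,s^i,q)\}$.

\begin{lem}\label{lem:fp}
Every equilibrium price is a nonzero multiple of $\gamma\cdot s-u$ for the vector $\gamma\in\Gamma(\gamma)$ given by $\gamma^i=r^i\sum_R\mu^i(R)g_R$. Every fixed point of $\Gamma$ arises from an equilibrium. In every equilibrium $\rho(p,v)>0$.
\end{lem}

\begin{prop}\label{prop:exist}
An equilibrium exists for every $\sigma_u>0$ if $K=1$, or if $I\ge2$ and all types have the same $(\Sigma^i,r^i)$.
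\end{prop}

The case $K=1$ is Theorem 1 of EPZ.

\subsection{Equilibrium information}

Call the signals \emph{weakly dependent} if $|\rho(s_a,s_{a'})|\le\min\{\rho_a,\rho_{a'}\}$ for any two distinct signals of the same type. This holds if $J=1$, and if each $\Sigma^i$ is diagonal or close enough to a given diagonal matrix.

\begin{thm}\label{thm:bound}
Let $K=1$ and $\hat\rho=\max\{\rmax,\rho_+^2\}$.
\begin{enumerate}
\item[(i)] Every equilibrium has $\rho(p,v)\le\hat\rho\le\max\{\rmax,(\rho^*)^2\}$.
\item[(ii)] Every equilibrium has $\rho(p,v)\ge\rmax-M\sigma_u$.
\item[(iii)] If the signals are weakly dependent, or if $\rho_+^2\le\rmax$, then for any risk tolerances $\hat\rho$ is the supremum of $\rho(p,v)$ over all $\sigma_u>0$ and all equilibria.
\end{enumerate}
\end{thm}

To see where the square comes from, suppose the price predicts $v$ better than any one signal. The cycle rule then says that no signal in use is more correlated with the price than with the value. Averaging over the signals in use, the share of price variance due to signals is at most $\rho(p,v)$. But $\rho(p,v)^2$ is at most $\rho_+^2$ times that share.

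The theorem yields an explicit $\delta$. It also settles the case $I=1$, which Theorem 2 of EPZ excludes.

\begin{cor}\label{cor:delta}
Let $K=1$. Then \eqref{eq:gap} holds for some $\delta>0$ if and only if $\rmax<\rho^*$, which is automatic when $I\ge2$. Every $\delta<(\rho^*)^2-\hat\rho^2$ works, and under the hypotheses of Theorem \ref{thm:bound}(iii) no $\delta>(\rho^*)^2-\hat\rho^2$ does. If $T_p=\Var(v\mid p)^{-1}-\sigma_v^{-2}$ is the precision revealed by the price, then in every equilibrium
\[
T_p\le\max\Big\{\max_a\sigma_a^{-2},\ \frac{T^2}{2T+\sigma_v^{-2}}\Big\}.
\]
\end{cor}

One would like an exact formula for every $\Sigma$. The obstacle is that trading on one signal can raise the price's correlation with a second, and thereby disconnect a third from the value. Equilibria can then encode the independent sets of a graph.

\begin{thm}\label{thm:hard}
Let $K=1$ and fix any $I\ge1$. Given $J$ and rational matrices $\Sigma^1,\dots,\Sigma^I$, with $\sigma_v=r^i=1$, it is NP-hard to compute the supremum of $\rho(p,v)$ over all $\sigma_u>0$ and all equilibria, even to within an additive error inverse polynomial in $J$.
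\end{thm}

\subsection{Equilibrium information with higher order trees}

Let $I\ge2$, so that $(v,s^i,f^*)$ is nondegenerate. A \emph{benchmark tree} of type $i$ is an optimal $K$-order tree for this vector, with $f^*$ at the price node. Call a tree \emph{price-centered} if the price is adjacent to every other node. Consider two conditions on $(\sigma_v,\Sigma)$.
\begin{enumerate}
\item[(E)] Every benchmark tree of every type is price-centered.
\item[(F)] Some signal $s_a$ with $b_a\ne0$ is adjacent to $v$ in no benchmark tree.
\end{enumerate}
Both conditions are open, and neither requires solving for an equilibrium.

\begin{thm}\label{thm:K}
Let $K\ge2$ and $I\ge2$.
\begin{enumerate}
\item[(i)] Under (E), for every sufficiently small $\sigma_u$ there is an equilibrium with
\begin{equation}\label{eq:rate}
M^{-1}\sigma_u^{2/3}\le(\rho^*)^2-\rho(p,v)^2\le M\sigma_u^{2/3}.
\end{equation}
\item[(ii)] Under (F), \eqref{eq:gap} holds with a $\delta>0$ that does not depend on the risk tolerances.
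\item[(iii)] For each $\sigma_v$, exactly one of (E) and (F) holds for all $(\Sigma^1,\dots,\Sigma^I)$ outside a closed set of Lebesgue measure zero.
\end{enumerate}
\end{thm}

For almost every economy, then, \eqref{eq:gap} holds if and only if (E) fails. Part (ii) is an extension of EPZ's continuity argument, and the substance lies in (i) and (iii).

With $K=1$, linking a signal to the value means giving up another edge. With $K\ge2$, a price-centered tree can link the value to the price and to a signal at once. Its user then expects a profit whenever one of her signals improves on the price. Total profits are paid for by supply noise, so as the noise vanishes no signal can improve on the price. For $K=2$, the best price-centered tree is obtained by running the Chow-Liu algorithm conditional on the price. This is the tree-augmented construction of \citet{FGG}, with the price as the class variable.

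\section{Examples}\label{sec:examples}

\subsection{Conditionally independent signals}

When $\Sigma$ is diagonal we can describe all equilibria as noise vanishes. Precisions and risk tolerances may be arbitrary.

\begin{thm}\label{thm:diag}
Suppose every $\Sigma^i$ is diagonal.
\begin{enumerate}
\item[(i)] If $K=1$, every equilibrium satisfies
\[
0\le\max\{\rmax,(\rho^*)^2\}-\rho(p,v)\le M\sigma_u .
\]
\item[(ii)] If $K\ge2$, every equilibrium satisfies $(\rho^*)^2-\rho(p,v)^2\le M\sigma_u^{2/3}$. If also $I\ge2$, then (E) holds, and for all small $\sigma_u$ equilibria exist and all of them satisfy \eqref{eq:rate}.
\end{enumerate}
\end{thm}

Part (ii) includes the Bayesian case $K>J$. Trees of order two thus achieve the same rate as full Bayesian updating. At EPZ's baseline parameters, $I=5$, $J=1$ and $\sigma_v^2=\sigma_a^2=1$, the limiting gap in squared correlation is $5/36$ for $K=1$ and zero for $K\ge2$.

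\subsection{Correlated signals}

Strong dependence among the signals can use up the capacity of a tree of any order.

\begin{thm}\label{thm:corr}
Let $K\ge2$ and $I\ge2$, and fix $\sigma_v$. If $J\le K$, then (E) holds for almost every $(\Sigma^1,\dots,\Sigma^I)$. If $J>K$, then (F) holds on a nonempty open set, which contains points with $\Sigma^1=\dots=\Sigma^I$.
\end{thm}

At those points, with equal risk tolerances, Proposition \ref{prop:exist} gives an equilibrium for every $\sigma_u$. So the impossibility is not vacuous at any order. In the construction, $K+1$ signals nearly satisfy a linear relation. Fitting that relation fills a clique, and one of the signals is left with no link to the price or the value.

\section{Conclusion}

For Chow-Liu trees, the loss of information has an explicit lower bound, which is exact for weakly dependent signals. For higher orders, whether there must be a loss is generically determined by the trees that best fit the fully revealing price. Some questions remain open for $K\ge2$. Our criterion leaves a null set of economies undecided. We have proved existence only in the cases of Proposition \ref{prop:exist} and Theorem \ref{thm:K}(i). With correlated signals, we have not excluded inefficient equilibria alongside the efficient ones. Markets with several assets, which EPZ also raise, are not treated here.

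\appendix
\section{Proofs}

For $q=\gamma\cdot s-u$, define
\[
f_q=E[v\mid q],\qquad c_a=\Cov(s_a,v\mid q)=\Cov(s_a,v-f_q),\qquad \Delta=E(f^*-f_q)^2 .
\]
Let $c^i$ be the block of $c$ belonging to type $i$. The residual $v-f^*$ is independent of $(s,u)$, and $v-f_q$ is independent of $q$. Therefore
\begin{gather}
\Delta=\sigma_v^2\big((\rho^*)^2-\rho(q,v)^2\big)=b\cdot c,\label{eq:delta}\\
\gamma\cdot c=\Cov(q+u,v-f_q)=\Cov(u,f^*-f_q)\le\sigma_u\sqrt\Delta.\label{eq:profit}
\end{gather}
It follows that, for any $\kappa>0$,
\begin{equation}\label{eq:upper}
\gamma\cdot c\ge\kappa\|c\|^2\quad\Longrightarrow\quad\Delta\le\big(\|b\|^2\sigma_u/\kappa\big)^{2/3},
\end{equation}
since the hypothesis gives $\kappa\Delta^2\le\kappa\|b\|^2\|c\|^2\le\|b\|^2\sigma_u\sqrt\Delta$.

\subsection{Proof of Lemma \ref{lem:fp}}

Fix an equilibrium. Market clearing for all $u$ forces $p$ to depend on $u$, so $(v,s^i,p)$ is nondegenerate. Computing $\Theta^R$ with $p$ at the price node,
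\[
x^i_R=r^i\big(g_R\cdot s^i-\Theta^R_{vp}(p-Ep)-\Theta^R_{vv}\,p\big).
\]
Let $\beta=\sum_{i,R}r^i\mu^i(R)\Theta^R_{vv}>0$. Market clearing says that $q=\beta p-\phi(p-Ep)$ for some constant $\phi$. Taking expectations gives $Ep=0$, so $q$ is a multiple of $p$, and the multiple is nonzero because $q\neq0$. Rescaling the price affects neither the optimal trees nor $g_R$. Hence $\gamma\in\Gamma(\gamma)$.

Conversely, let $\gamma\in\Gamma(\gamma)$, with mixing weights $\mu^i$. For some constant $\phi$,
\[
\Psi\equiv\sum_{i,R}r^i\mu^i(R)\Theta^R_{vv}E_R[v\mid s^i,q]=\gamma\cdot s+\phi q=(1+\phi)q+u .
\]
The forecast $E_R[v\mid s^i,q]$ involves only neighbors of $v$. By (T2), its true covariance with $v$ equals its covariance under $\nu_R$, which is its variance under $\nu_R$. This is positive. Otherwise $v$ would be independent of the other nodes under $\nu_R$, so a tree with $v$ isolated would be optimal, although attaching $v$ to a signal improves such a tree. Thus $\Cov(\Psi,v)>0$, and so $1+\phi\ne0$. At the price $p=(1+\phi)q/\beta$, aggregate demand is $\Psi-\beta p=u$. Finally, any equilibrium has $\beta p=\Psi-u$, so $\Cov(p,v)>0$.\qed

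\subsection{Proof of Proposition \ref{prop:exist}}

The correspondence $\Gamma$ is locally bounded, with nonempty convex values and a closed graph. If $K=1$, orienting the tree away from $v$ shows that the entry of $g_R$ at $a$ is $\sigma_a^{-2}$ if $v\sim s_a$ and zero otherwise. So $\Gamma$ is bounded, and Kakutani's theorem applies on a large ball.

If $I\ge2$ and types are identical, restrict to $\gamma^1=\dots=\gamma^I$ and use the same $\mu^i$ for all types. Then $\Var(q\mid v,s^i)\ge\sigma_u^2+(\gamma^1)'\Sigma^1\gamma^1\ge\Var(q)/M$. The correlation matrix of $(v,s^i,q)$ therefore stays in a compact set of positive definite matrices. So $g_R$ is bounded, and Kakutani's theorem applies again.\qed

\subsection{Proof of Theorem \ref{thm:bound} and Corollary \ref{cor:delta}}

Let $m_a$ be the fraction of traders of the relevant type $i$ whose tree has $v\sim s_a$. Then $\gamma_a=r^i\sigma_a^{-2}m_a\ge0$. Put $y=\gamma/\sd(q)$ and $\rho=\rho(p,v)=\rho(q,v)$. We have
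\begin{equation}\label{eq:y}
\rho=\sigma_v\one'y,\qquad \rho(q,s_a)=\rho_a(Cy)_a/\sigma_v .
\end{equation}
The cycle rule for the triangle $v,s_a,p$ gives
\begin{equation}\label{eq:tri}
y_a>0\quad\Longrightarrow\quad\rho_a\ge\min\{\rho,|\rho(q,s_a)|\}.
\end{equation}

(i) Suppose $\rho>\rmax$. By \eqref{eq:y} and \eqref{eq:tri}, $(Cy)_a\le\sigma_v$ whenever $y_a>0$. Hence $y'Cy\le\sigma_v\one'y=\rho$. Since $y\ge0$,
\[
\rho^2=\rho(y\cdot s,v)^2\,y'Cy\le\rho_+^2\,\rho ,
\]
so $\rho\le\rho_+^2$.

(ii) We have $c_a=\sigma_v\sqrt{C_{aa}}\,\big(\rho_a-\rho\,\rho(q,s_a)\big)$. By \eqref{eq:tri}, every term $\gamma_ac_a$ is nonnegative. By \eqref{eq:profit}, each is then at most $\sigma_u\sigma_v$. Thus
\begin{equation}\label{eq:heavy}
m_a\ge1/J\quad\Longrightarrow\quad\rho\,\rho(q,s_a)\ge\rho_a-M\sigma_u .
\end{equation}
Suppose $\rho<\rmax$, and consider a type that has a signal with $\rho_a=\rmax$. Every CLT contains one of the heaviest edges at $v$. For this type those edges lead to signals with $\rho_a=\rmax$, so one such signal has $m_a\ge1/J$. Now \eqref{eq:heavy} gives $\rho\ge\rmax-M\sigma_u$.

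(iii) If $\rho_+^2\le\rmax$, the claim follows from (i), (ii) and Proposition \ref{prop:exist}. So let $\rho_+^2>\rmax$, with weakly dependent signals. Let $y$ minimize $\frac12y'Cy-\sigma_v\one'y$ over $y\ge0$. The first-order conditions give $(Cy)_a\ge\sigma_v$, with equality when $y_a>0$. Minimizing along each ray shows that the minimum value is $-\rho_+^2/2$, so $y'Cy=\sigma_v\one'y=\rho_+^2$. Set $\gamma=\sigma_uy/\sqrt{1-\rho_+^2}$. Then $y=\gamma/\sd(q)$. By \eqref{eq:y}, $\rho(q,v)=\rho_+^2$ and $\rho(q,s_a)\ge\rho_a$, with equality when $y_a>0$.

Consider any tree that contains $\{v,p\}$, attaches each signal with $y_a=0$ to $p$, and attaches each other signal to either $v$ or $p$. The edge at $s_a$ has weight at least $\rho_a$, and $\{v,p\}$ has weight above $\rmax$. Together with weak dependence, this shows that no omitted edge is heavier than any edge on the tree path between its endpoints. So all these trees are optimal. For small $\sigma_u$ we may attach each $s_a$ to $v$ independently with probability $\gamma_a\sigma_a^2/r^i\le1$. This gives $\gamma\in\Gamma(\gamma)$, and hence an equilibrium with $\rho(p,v)=\rho_+^2$.

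For the corollary, note that $\hat\rho<\rho^*$ if $\rmax<\rho^*$, while (ii) rules out a gap if $\rmax=\rho^*$. When $I\ge2$ the vector $b$ has a nonzero entry in each block, so $\rmax<\rho^*$. The bound on $T_p$ follows from (i) and $T_p=\sigma_v^{-2}\rho^2/(1-\rho^2)$.\qed

\subsection{Proof of Theorem \ref{thm:hard}}

Take a graph $G$ on $\{1,\dots,n\}$ with independence number $\alpha$. Computing $\alpha$ is NP-hard \citep{Karp}. Put
\[
\varepsilon=\frac1{100n},\qquad m=2n(100n+2),\qquad J=m+2n,\qquad\eta=\frac{\varepsilon}{2IJ}.
\]
Thus $m\varepsilon=2n(1+2\varepsilon)$. We describe the signals after scaling them to unit variance. Type 1 observes $Z_1,\dots,Z_m$, $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$. The nonzero correlations among these and $v$ are
\begin{gather*}
\rho(v,Z_l)=\rho(v,X_k)=\varepsilon,\qquad\rho(v,Y_k)=\varepsilon/2,\qquad\rho(Z_l,Y_k)=\varepsilon/(2n),\\
\rho(X_k,Y_k)=-2\varepsilon,\qquad\rho(X_l,Y_k)=\varepsilon/2\ \text{ if }kl\in G.
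\end{gather*}
The squares of the off-diagonal entries sum to less than $0.06$, so this matrix is positive definite. Dividing each variable by its correlation with $v$ gives signals of the form $v+\epsilon$, with $\Sigma^1$ rational and positive definite. The $N=(I-1)J$ signals of the other types are conditionally independent, and each has correlation $\eta$ with $v$. Let $\rho_0=(m+\alpha)\varepsilon^2$, so that $\varepsilon<\rho_0<1$. We show that the supremum lies in $[\rho_0,\rho_0+\varepsilon^2/4]$. Knowing it to within $\varepsilon^2/4$ then determines $\alpha$.

The cycle rule for $v,X_k,Y_k$ shows that $Y_k$ is never adjacent to $v$. Let $z_l,x_k,w_a\ge0$ be the weights of $q/\sd(q)$ on the $Z_l$, the $X_k$ and the other types' scaled signals. Put $\omega=\eta\sum_aw_a$. Then
\begin{align*}
\rho\equiv\rho(q,v)&=\varepsilon\Big(\sum_lz_l+\sum_kx_k\Big)+\omega,\\
\rho(q,Z_l)&=z_l+\varepsilon\omega,\qquad\rho(q,X_k)=x_k+\varepsilon\omega,\\
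\rho(q,s_a)&=\eta\rho+(1-\eta^2)w_a\quad\text{for signals of other types},\\
\rho(q,Y_k)&=\varepsilon\Big(\frac1{2n}\sum_lz_l-2x_k+\frac12\sum_{l:\,kl\in G}x_l+\frac\omega2\Big).
\end{align*}

\emph{Upper bound.} We may assume $\rho>\varepsilon$. By \eqref{eq:tri}, $z_l,x_k\le\varepsilon$ and $w_a\le\eta$, so $\omega\le N\eta^2\le\varepsilon^2/4$. Let $d=m\varepsilon-\sum_lz_l\ge0$. If $x_k>0$, the cycle rule for $v,X_k,Y_k,p$ gives $\rho(q,Y_k)\le\varepsilon$. Since $\frac1{2n}\sum_lz_l=1+2\varepsilon-\frac d{2n}$ and $x_k\le\varepsilon$, this implies $\sum_{l:\,kl\in G}x_l\le d/n$. Hence $\{k:x_k>d/n\}$ is an independent set, and $\sum_kx_k\le\alpha\varepsilon+d$. Therefore $\rho\le\rho_0+\varepsilon^2/4$.

\emph{Lower bound.} Let $A$ be a maximum independent set. Let $\omega\in[0,N\eta^2]$ solve $\omega=N\eta^2(1-\omega)(1-\rho_0)/(1-\eta^2)$. Take
\[
z_l=(1-\omega)\varepsilon,\qquad x_k=(1-\omega)\varepsilon\,1_{\{k\in A\}},\qquad w_a=\frac{\eta(1-\omega)(1-\rho_0)}{1-\eta^2}.
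\]
The formulas above give $\rho=\rho_0+\omega(1-\rho_0)$. They also show that each signal with positive weight has the same covariance with the weighted sum as with $v$. That sum therefore has variance $\rho<1$. So these are the weights of $q/\sd(q)$ for a vector $\gamma$ proportional to $\sigma_u$.

We have $0<\rho(q,Y_k)\le\varepsilon$ for $k\in A$, and $\rho(q,Y_k)\ge\varepsilon(1-\omega)(1+2\varepsilon)>\varepsilon$ for $k\notin A$. For type 1, the edges heavier than $\varepsilon$ are thus $\{v,p\}$, all $\{X_k,Y_k\}$, and $\{p,Y_k\}$ for $k\notin A$. They form a forest. Its components that do not contain $v$ are the $\{Z_l\}$ and the $\{X_k,Y_k\}$ with $k\in A$. Each can be joined, through $Z_l$ or $X_k$, to either $v$ or $p$ by an edge of weight $\varepsilon$, and every such choice gives a CLT. Likewise, each signal of another type can be attached to either $v$ or $p$. Mixing as in the proof of Theorem \ref{thm:bound}(iii) gives, for small $\sigma_u$, an equilibrium with $\rho(p,v)\ge\rho_0$.\qed

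\subsection{A lower bound on profits}

\begin{lem}\label{lem:profit}
Let $K\ge2$, let $\gamma$ be arbitrary, and let $R$ be optimal for $(v,s^i,q)$. If $R$ is price-centered, or if $\Sigma^i$ is diagonal, then for every signal $a$ of type $i$,
\[
g_R\cdot c^i\ge\frac{c_a^2}{2\sigma_v^2C_{aa}} .
\]
\end{lem}

\begin{proof}
\emph{Price-centered trees.} Let $R^0$ be $R$ with all edges between $v$ and signals deleted. Let $W,W^0$ be the covariance matrices of $\nu_R,\nu_{R^0}$, and $\Theta,\Theta^0$ their inverses. For centered normal distributions,
\[
D(\nu_R\|\nu_{R^0})+D(\nu_{R^0}\|\nu_R)=\tfrac12\operatorname{tr}\big[(\Theta^0-\Theta)(W-W^0)\big].
\]
By (T2), $W-W^0$ vanishes on the diagonal and on the edges of $R^0$, while $\Theta^0-\Theta$ vanishes at pairs not adjacent in $R$. What remains are the edges $\{v,s_a\}$ of $R$. There the entry of $\Theta^0-\Theta$ is $(g_R)_a$, and the entry of $W-W^0$ is
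\[
\Cov(v,s_a)-\Cov(v,q)\Cov(q,s_a)/\Var(q)=c_a .
\]
So the right side equals $g_R\cdot c^i$.

Since $\nu_R$ agrees with $\nu$ on the cliques of both trees, $D(\nu_R\|\nu_{R^0})=H_{R^0}-H_R$. Adding any one edge $\{v,s_a\}$ to $R^0$ gives a $K$-order tree. Optimality of $R$ therefore implies
\[
g_R\cdot c^i\ge H_{R^0}-H_R\ge h(v\mid q)-h(v\mid q,s_a)\ge\tfrac12\rho(v,s_a\mid q)^2\ge\frac{c_a^2}{2\sigma_v^2C_{aa}} .
\]

\emph{Diagonal $\Sigma^i$.} Orient $R$ with the price first. Let $A$ be the set of other nodes not adjacent to the price. Parents are pairwise adjacent, so no node outside $A$ has a parent in $A$. We may therefore keep $R-A$ and reassign parents to the nodes of $A$.

Suppose $v\notin A$. For each $s_a\in A$,
\[
h(s_a\mid R(s_a))\ge h(s_a\mid v,s^i_{-a})=h(s_a\mid v)\ge h(s_a\mid v,q).
\]
Giving every such signal the parents $\{v,p\}$ yields a price-centered tree $R'$ with $H_{R'}\le H_R$. By optimality, all these inequalities are equalities. The corresponding conditional densities then coincide, so $\nu_{R'}=\nu_R$, and the first case applies to $R'$.

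Suppose $v\in A$. Let $A_0$ be the component of $v$ in the graph induced on $A$. Let $S$ be the set of nodes outside $A_0$ with a neighbor in $A_0$. These are signals adjacent to the price. Two nonadjacent members of $S$ would lie on a chordless cycle through $A_0$ and the price. So $S\cup\{p\}$ is a clique, and $|S|\le K$. The product $\prod_{x\in A_0}\nu(x\mid R(x))$ is a conditional density for $A_0$ given $S$. Hence
\[
\sum_{x\in A_0}h(x\mid R(x))\ge h(A_0\mid S)=h(v\mid S)+\sum_{s_a\in A_0}h(s_a\mid v),
\]
with equality only if the product is the true conditional density. A signal in $A\setminus A_0$ has only signals as parents, so $h(s_a\mid R(s_a))>h(s_a\mid v)$. Now compare $R$ with the tree that gives $v$ the parents $S$ and gives each signal in $A$ the parent $v$. Optimality forces $A=A_0$ and equality above.

Let $F=S\cup(A\setminus\{v\})$ and $f_F=E[v\mid F]$. We have shown that the trader's posterior is the true distribution of $v$ given $F$. So $g_R\cdot s^i=f_F/\Var(v\mid F)$, and
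\begin{equation}\label{eq:far}
g_R\cdot c^i=\frac{\Cov(f_F,v-f_q)}{\Var(v\mid F)}=\frac{\Var(v\mid q)-\Var(v\mid F)+E(f_F-f_q)^2}{2\Var(v\mid F)} .
\end{equation}
In the comparison tree, $v$ could instead have the parent $p$, or the parents $\{p,s_a\}$ for any $s_a\notin A$. So $\Var(v\mid F)\le\Var(v\mid S)\le\Var(v\mid q)$, and for $s_a\notin A$,
\[
\Var(v\mid F)\le\Var(v\mid q,s_a)\le\Var(v\mid q)-c_a^2/C_{aa}.
\]
For $s_a\in A$ we have $c_a=\Cov(s_a,f_F-f_q)$, so $E(f_F-f_q)^2\ge c_a^2/C_{aa}$. In either case \eqref{eq:far} gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:K}}

The covariance matrices of $(v,s^i,f_q)$ and $(v,s^i,f^*)$ differ by $O(\sqrt\Delta)$, uniformly in $\gamma$ and $\sigma_u$. So there is a $\Delta_0\in(0,\Var(f^*)/2]$, depending only on $(\sigma_v,\Sigma)$, such that whenever $\Delta\le\Delta_0$:
\begin{itemize}
\item $f_q$ is a nonzero multiple of $q$;
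\item the covariance matrix of $(v,s^i,f_q)$ lies in a fixed compact set of positive definite matrices;
\item every optimal tree is a benchmark tree.
\end{itemize}

\emph{Part (ii).} Let $a$ be as in (F). An equilibrium with $\Delta\le\Delta_0$ has $\gamma_a=0$. Then $f_q$ is a combination of $u$ and the other signals $s_{-a}$, so $\Delta\ge b_a^2\Var(s_a\mid s_{-a})$. Hence every equilibrium has $\Delta\ge\min\{\Delta_0,\,b_a^2\Var(s_a\mid s_{-a})\}>0$, and \eqref{eq:delta} applies.

\emph{Part (i).} Suppose $\Delta\le\Delta_0$ and let $R$ be optimal. By (E), $R$ is price-centered. Put $V=\Var_R(s^i\mid q)$ and $\tilde c=\Cov_R(s^i,v\mid q)$, so that $g_R=\Theta^R_{vv}V^{-1}\tilde c$. Wherever $g_R$ is nonzero, $\{v,s_a,p\}$ is a clique and $\tilde c_a=c_a$. By compactness,
\[
g_R\cdot c^i=g_R'Vg_R/\Theta^R_{vv}\ge\|g_R\|^2/M,
\]
and so $\|g_R\|\le M\|c^i\|$. Together with Lemma \ref{lem:profit}, this gives a $\kappa\in(0,1]$, independent of $\sigma_u$, such that
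\begin{equation}\label{eq:local}
\Delta\le\Delta_0,\ \ g\in\Gamma(\gamma)\quad\Longrightarrow\quad g\cdot c\ge\kappa\|c\|^2\ \text{ and }\ \|g\|\le M\|c\| .
\end{equation}

Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to one on $[0,\Delta_0/2]$ and to zero on $[\Delta_0,\infty)$. Define
\[
\tilde\Gamma(\gamma)=\chi(\Delta)\,\Gamma(\gamma)+(1-\chi(\Delta))\,c ,
\]
where $\Delta$ and $c$ are continuous functions of $\gamma$. Since $|c_a|\le\sigma_v\sqrt{C_{aa}}$, \eqref{eq:local} shows that $\tilde\Gamma$ is bounded. By Kakutani's theorem it has a fixed point $\gamma$, and by \eqref{eq:local} this point satisfies $\gamma\cdot c\ge\kappa\|c\|^2$. Then \eqref{eq:upper} gives $\Delta\le M\sigma_u^{2/3}$. For small $\sigma_u$ this is below $\Delta_0/2$, so $\gamma\in\Gamma(\gamma)$ and Lemma \ref{lem:fp} gives an equilibrium.

For the lower bound, take any equilibrium with $\Delta\le\Delta_0$. By \eqref{eq:local} and \eqref{eq:profit}, $\|\gamma\|^2\le M\sigma_u\sqrt\Delta$. The coefficient of $u$ in $f_q$ is $-\rho(q,v)^2/\one'\gamma$, and $\rho(q,v)^2\ge(\rho^*)^2/2$. Hence
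\[
\Delta\ge\frac{\rho(q,v)^4\sigma_u^2}{(\one'\gamma)^2}\ge\frac{\sigma_u}{M\sqrt\Delta}.
\]
With \eqref{eq:delta}, this proves \eqref{eq:rate}.

\emph{Part (iii).} By (i) and (ii), the two conditions cannot both hold. In what follows $p=f^*$, so $z=v-p$ is independent of $(s,p)$. Call a tree \emph{simple} if no triangle contains both $v$ and $p$.

\emph{Step 1: outside a closed null set, every $b_a$ is nonzero and distinct simple trees of a type have distinct values $H_R$.} The functions $b_a$ and $H_R-H_{R'}$ are real analytic on the connected set of all $(\Sigma^1,\dots,\Sigma^I)$. It suffices to show that none vanishes identically. For $b_a$ this is seen by taking $\Sigma$ diagonal.

For a nonempty set $S$ of type $i$'s signals,
\begin{gather*}
\Var(S)=\Sigma_S+\sigma_v^2\one\one',\qquad\Var(S\mid v)=\Sigma_S,\\
\Var(S\mid p)=\Sigma_S-T^{-1}\one\one' .
\end{gather*}
In a simple tree, a clique that contains a signal has the form $S$, $S\cup\{v\}$ or $S\cup\{p\}$. By (T3), $2H_R$ is thus a function of $T$ plus an integer combination of the terms $\log\det(\Sigma_S+\lambda\one\one')$, with $\lambda\in\{\sigma_v^2,0,-1/T\}$. The positive coefficients correspond exactly to the maximal cliques that contain a signal.

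By rescaling another type's matrix, we can vary $\Sigma^i$ over an open set while holding $T$ fixed. The determinants above are translates of generic symmetric determinants, so they are irreducible polynomials in the entries of $\Sigma^i$. They are pairwise nonproportional: different sets $S$ involve different variables, and different $\lambda$ give distinct polynomials with the same leading form. By unique factorization, $H_R\equiv H_{R'}$ forces all the integer coefficients to agree. Then $R$ and $R'$ can differ only in the edge $\{v,p\}$. In a simple tree that contains this edge, listing $p$ first shows that deleting it raises $H_R$ by $h(v)-h(v\mid p)>0$. So $R=R'$.

Fix parameters as in Step 1. Each type then has at most one simple benchmark tree.

\emph{Step 2: let $R$ be a benchmark tree with $v\sim p$, and let $R^0$ be $R$ with all edges between $v$ and signals deleted. Then $R^0$ is a benchmark tree, and every signal adjacent to $v$ in $R$ is adjacent to $p$.} Let $R^1$ be obtained by contracting $\{v,p\}$ into $p$ and then attaching $v$ to $p$ as a leaf. By (T1), $R^0\subseteq R^1$ are $K$-order trees, and both are simple.

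Under $\nu_R$, the variable $z$ has its true distribution, and $(s^i,p)$ given $z$ is $N(z\xi,\Lambda^{-1})$ for some $\xi$ and $\Lambda$. Let $Q$ be the distribution under which $z$ has its true distribution and $(s^i,p)$ is an independent $N(0,\Lambda^{-1})$ vector. The density of $N(0,\Lambda^{-1})$ is proportional to that of $\nu_R$ evaluated at $v=p$. So $Q$ factorizes according to $R^1$. Since $z$ is independent of $(s^i,p)$ under $\nu$,
\[
D(\nu\|\nu_R)-D(\nu\|Q)=\tfrac12\Var(z)\,\xi'\Lambda\xi .
\]
Optimality and (T2) give $D(\nu\|\nu_R)\le D(\nu\|\nu_{R^1})\le D(\nu\|Q)$, so $\xi=0$. Thus $v$ and $s^i$ are independent given $p$ under $\nu_R$, and $\nu_R$ factorizes according to $R^0$. Hence $R^0$ is optimal, and so is the larger tree $R^1$. Step 1 gives $R^0=R^1$, which proves the claim.

\emph{Step 3: if (E) fails, then (F) holds.} Take a type with a benchmark tree that is not price-centered. Trees with $v\not\sim p$ are simple. So by Steps 1 and 2 this type has exactly one simple benchmark tree, $R^*$.

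Suppose $v\sim p$ in $R^*$. Then every benchmark tree $R$ has $v\sim p$ and $R^0=R^*$. So $p$ has the same neighbors in all of them, and some signal is not among these. By Step 2, that signal is adjacent to $v$ in no benchmark tree, which gives (F).

Suppose $v\not\sim p$ in $R^*$. By Step 2, $R^*$ is then the only benchmark tree, and we need a signal not adjacent to $v$ in it. Assume there is none. By chordality, the set $S$ of neighbors of $p$ is a clique. List $v$ first, then $S$, then the other signals, and $p$ last. For some sets $P_a$ of signals,
\[
H_{R^*}=h(v,S)+h(p\mid S)+\sum_{s_a\notin S}h(s_a\mid v,P_a).
\]
Now delete $p$, put $p$ in the place of $v$, and attach $v$ to $p$ as a leaf. The resulting tree $R'$ has
\[
H_{R'}=h(p,S)+h(v\mid p)+\sum_{s_a\notin S}h(s_a\mid p,P_a).
\]
Since $v$ and $s$ are independent given $p$, we have $h(s_a\mid p,P_a)=h(s_a\mid v,p,P_a)\le h(s_a\mid v,P_a)$ and
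\[
h(p,S)+h(v\mid p)=h(v,S)+h(p\mid v,S)<h(v,S)+h(p\mid S).
\]
The inequality is strict because $h(v\mid p,S)=h(v\mid s)<h(v\mid S)$ when $I\ge2$. So $H_{R'}<H_{R^*}$, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:diag}}

(i) By Theorem \ref{thm:bound}, it remains to show that $\rho\ge(\rho^*)^2-M\sigma_u$. Here $b\ge0$, and all correlations between $q$ and the signals are nonnegative. If $m_a=1$, then \eqref{eq:heavy} gives $\rho(q,s_a)\ge\rho_a-M\sigma_u$. If $m_a<1$, some CLT omits $\{v,s_a\}$, so it contains a path from $s_a$ to $v$ whose edges all have weight at least $\rho_a$. Since $\rho(s_a,s_{a'})=\rho_a\rho_{a'}<\rho_a$, the first edge leads to the price, and $\rho(q,s_a)\ge\rho_a$. By \eqref{eq:y}, $(Cy)_a\ge\sigma_v-M\sigma_u$ for every $a$. Therefore
\[
\sigma_v\rho=\sigma_v^2\one'y=b'Cy\ge(\sigma_v-M\sigma_u)\,\one'b=(\sigma_v-M\sigma_u)(\rho^*)^2 .
\]

(ii) By Lemma \ref{lem:profit}, there is a $\kappa>0$, independent of $\sigma_u$, such that every equilibrium has $\gamma\cdot c\ge\kappa\|c\|^2$. Now \eqref{eq:upper} gives the upper bound.

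Let $I\ge2$, and orient a benchmark tree with $p=f^*$ first. A signal not adjacent to $p$ has
\[
\Var(s_a\mid R(s_a))\ge\sigma_a^2>\sigma_a^2-T^{-1}=\Var(s_a\mid p).
\]
If $v\not\sim p$, then $\Var(v\mid R(v))\ge\Var(v\mid s^i)>\Var(v\mid p)$. If there were nodes not adjacent to $p$, giving each of them the single parent $p$ would therefore strictly lower $H_R$. So (E) holds, and Theorem \ref{thm:K}(i) gives existence. For small $\sigma_u$ every equilibrium has $\Delta\le\Delta_0$, so the lower bound proved there applies to all of them.\qed

\subsection{Proof of Theorem \ref{thm:corr}}

Let $J\le K$, and take any signal $s_a$ of type $i$. The tree that is complete on $(s^i,p)$ and gives $v$ the parents $\{p,s_a\}$ fits $(v,s^i,f^*)$ exactly. So (F) never holds, and Theorem \ref{thm:K}(iii) gives (E) almost everywhere.

Next let $J=K+1$ and $\ell=(1,\dots,1,-K)'$. For all $i$ take
\[
(\Sigma^i)^{-1}=\mathrm{Id}+L\,\ell\ell'
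\]
with $L$ large. Since $\ell'\one=0$, all entries of $b$ are equal and positive, and they do not depend on $L$. Let $B=\{s_1,\dots,s_{K+1}\}$ be the signals of one type. As $L\to\infty$, the covariance matrix of $(v,B,f^*)$ converges, and the only linear relation in the limit is $\sum_j\ell_js_j=0$. Hence $H_R$ stays bounded if $B$ is not a clique of $R$, and tends to $-\infty$ if it is. For large $L$, then, $B$ is a clique of every benchmark tree. List it first.

If $v\sim p$, the set $S$ of signals adjacent to $v$ or $p$ is the parent set of whichever comes earlier. So $|S|\le K$ and
\[
H_R\ge h(B)+h(v,p\mid S)=h(B)+h(p\mid S)+h(v\mid p).
\]
If $v\not\sim p$, then $H_R$ strictly exceeds the last expression, with $S$ the parents of $p$. That expression is attained by some tree for every $S\subset B$ with $|S|\le K$. Thus every benchmark tree has $v\sim p$, and its set $S$ minimizes $h(p\mid S)$.

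Now $E[f^*\mid B]=E[v\mid B]=\theta\sum_js_j$ for some $\theta>0$. The precision matrix of $B$ has diagonal entries $\Pi_{jj}=1+L\ell_j^2-(\sigma_v^{-2}+K+1)^{-1}$. Therefore
\[
\Var(f^*\mid B\setminus\{s_j\})=\Var(f^*\mid B)+\theta^2/\Pi_{jj}.
\]
Since $K\ge2$, this is uniquely smallest at $j=K+1$. Any admissible $S$ that contains $s_{K+1}$ lies in $B\setminus\{s_j\}$ for some $j\le K$, so it is not a minimizer. Hence $s_{K+1}$ is adjacent to $v$ in no benchmark tree, and (F) holds.

For $J>K+1$, give each type $J-K-1$ further signals, with independent errors of variance $t$. As $t\to\infty$, the correlation matrix of $(v,s^i,f^*)$ converges to the previous one, augmented by nodes independent of everything else. In this limit $H_R$ depends only on the restriction of $R$ to the old nodes, so an optimal tree restricts to an optimal tree and omits $\{v,s_{K+1}\}$. The same is then true for large $t$, and all entries of $b$ remain positive. So (F) holds at a point with identical types, and hence on a neighborhood of it.\qed

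\begin{thebibliography}{99}

\bibitem[Chow and Liu(1968)]{ChowLiu}
C.~K. Chow and C.~N. Liu. Approximating discrete probability distributions with dependence trees. \emph{IEEE Transactions on Information Theory}, 14:462--467, 1968.

\bibitem[Eliaz et~al.(2021)]{ESW}
K.~Eliaz, R.~Spiegler, and Y.~Weiss. Cheating with models. \emph{American Economic Review: Insights}, 3:417--434, 2021.

\bibitem[Ellis et~al.(2026)]{EPZ}
A.~Ellis, M.~Piccione, and S.~Zhang. Equilibrium information aggregation under machine learning. arXiv:2607.13670, 2026.

\bibitem[Esponda and Pouzo(2016)]{EspondaPouzo}
I.~Esponda and D.~Pouzo. Berk--Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica}, 84:1093--1130, 2016.

\bibitem[Friedman et~al.(1997)]{FGG}
N.~Friedman, D.~Geiger, and M.~Goldszmidt. Bayesian network classifiers. \emph{Machine Learning}, 29:131--163, 1997.

\bibitem[Gilboa and Zemel(1989)]{GilboaZemel}
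I.~Gilboa and E.~Zemel. Nash and correlated equilibria: Some complexity considerations. \emph{Games and Economic Behavior}, 1:80--93, 1989.

\bibitem[Hellwig(1980)]{Hellwig}
M.~F. Hellwig. On the aggregation of information in competitive markets. \emph{Journal of Economic Theory}, 22:477--498, 1980.

\bibitem[Karp(1972)]{Karp}
R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem[Lauritzen(1996)]{Lauritzen}
S.~L. Lauritzen. \emph{Graphical Models}. Oxford University Press, 1996.

\bibitem[Milgrom and Stokey(1982)]{MilgromStokey}
P.~Milgrom and N.~Stokey. Information, trade and common knowledge. \emph{Journal of Economic Theory}, 26:17--27, 1982.

\bibitem[Spiegler(2016)]{Spiegler}
R.~Spiegler. Bayesian networks and boundedly rational expectations. \emph{Quarterly Journal of Economics}, 131:1243--1290, 2016.

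\bibitem[Srebro(2001)]{Srebro}
N.~Srebro. Maximum likelihood bounded tree-width Markov networks. In \emph{Uncertainty in Artificial Intelligence}, 2001. arXiv:1301.2311.

\bibitem[Tirole(1982)]{Tirole}
J.~Tirole. On the possibility of speculation under rational expectations. \emph{Econometrica}, 50:1163--1181, 1982.

\end{thebibliography}

\end{document}
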